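\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\title{Sparse matrix $p$-norms are NP-hard to approximate beyond the interpolation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how well the matrix $p$-norm can be approximated in polynomial time when each row and column has at most $\Delta$ nonzero entries. For every rational $p>2$, the ratio $4\Delta^{(p-2)/p^2}$ is achievable and, unless $NP=RP$, the ratio $c_p\Delta^{(p-2)/p^2}$ is not. The case $p<2$ follows by duality. We also determine the optimal order of growth in $\Delta$ for every mixed $p,q$ norm.
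\end{abstract}

\section{Introduction}

For a real matrix $A$ and $p,q\in[1,\infty]$, let
\[ \|A\|_{p,q}=\max_{\|x\|_p\le 1}\|Ax\|_q, \qquad \|A\|_p=\|A\|_{p,p}. \]
An algorithm has \emph{ratio} $\rho$ if, given a rational matrix $A$, it returns a number between $\|A\|_{p,q}$ and $\rho\|A\|_{p,q}$. We count bit operations, and $p,q$ are fixed and either rational or infinite. We write $p'$ for the exponent conjugate to $p$.

Hendrickx and Olshevsky \cite{HO10} showed that, unless $P=NP$, the $p$-norm cannot be computed efficiently to arbitrary precision when $p\ne1,2,\infty$. This leaves the question of what the best achievable ratio is. We answer it in terms of the sparsity of the matrix. Call $A$ \emph{$\Delta$-sparse} if each row and each column has at most $\Delta$ nonzero entries, and put
\[ \theta(s)=\frac{s-2}{s^2}\qquad (2<s<\infty). \]

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\neq2$, and $\theta=\theta(\max(p,p'))$.
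\begin{enumerate}
\item[(a)] There is a deterministic polynomial-time algorithm whose ratio for the $p$-norm is $4\Delta^{\theta}$ on $\Delta$-sparse matrices, for all $\Delta$.
\item[(b)] There is $c>0$, depending only on $p$, such that the following holds for every large enough constant $\Delta$. Unless $NP=RP$, no polynomial-time algorithm has ratio $c\Delta^{\theta}$ on square $\Delta$-sparse matrices with entries in $\{-1,0,1\}$.
\end{enumerate}
\end{theorem}

For example, the optimal ratio for the $4$-norm is $\Theta(\Delta^{1/8})$. The same methods cover the mixed norms.

\begin{theorem}\label{mixed}
Statements (a) and (b) hold for $\|\cdot\|_{p,q}$, with $c$ depending only on $p,q$,
\begin{itemize}
\item with $\theta=\theta(q)$, if $2<q<\infty$ and $q\le p\le\infty$;
\item with $\theta=\theta(p')$, if $1<p<2$ and $1\le q\le p$.
\end{itemize}
If $p<q$, then for all fixed $\Delta$ and $\epsilon>0$, the ratio $1+\epsilon$ is achievable in polynomial time on $\Delta$-sparse matrices.
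\end{theorem}

The remaining pairs are $p=q\in\{1,\infty\}$, where the norm has a closed form, and $p\ge2\ge q$, where an absolute constant ratio is known \cite{N98,S05}. The dependence on $\Delta$ is therefore settled for every pair $p,q$.

\subsection{Previous work}

NP-hardness of exact computation is due to Rohn \cite{R00} for the $\infty,1$ norm, to Steinberg \cite{S05} for $p>q$, and to \cite{HO10} for $p=q$. Bhaskara and Vijayaraghavan \cite{BV11} proved that every constant ratio is NP-hard in the two ranges listed in Theorem \ref{mixed}. For $n\times n$ matrices they also excluded the ratio $2^{(\log n)^{1-\epsilon}}$, unless $NP$ has quasi-polynomial algorithms. Bhattiprolu et al.\ \cite{BGG23} extended such bounds, by randomized reductions, to $1<p<q<\infty$ with $2\notin[p,q]$. They also found the optimal constants when $p\ge q$ and one of $p,q$ equals $2$. The $2,q$ norm is studied in \cite{BBH12}. The large hardness factors in \cite{BV11,BGG23} come from Kronecker powers of an instance with a small gap, and they do not match any algorithm.

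The known algorithms in these ranges have ratios polynomial in the dimension. Steinberg's interpolation method \cite{S05} gives $O(n^{25/128})$ for all $p,q$. Guth, Maldague and Urschel \cite{GMU25} improved the worst-case exponent, and Hopkins and Tiegel \cite{HT26} improved it for the $2,q$ norm. Nonnegative matrices are tractable when $p\ge q$ \cite{B74,S05,BV11}; see \cite{PS26} for the sparse nonnegative case. To our knowledge, Theorem \ref{mixed} gives the first matching upper and lower bounds in a range where no constant ratio is possible.

We use several existing ideas. Our algorithm refines Steinberg's interpolation by a change of weights based on Nesterov's inequality \cite{N98}. Our reduction uses the Hadamard predicate, whose hardness was established by Samorodnitsky and Trevisan \cite{ST09} under the Unique Games Conjecture and by Chan \cite{C16} without it. We need a bound for all real vectors, including those of very small support, so we argue directly from H{\aa}stad's theorem \cite{H01}. Lemma \ref{neumann} is a variant of the generalized von Neumann inequality of Green and Tao \cite{GT10}. Reducing degrees by cloning variables at random goes back to Trevisan \cite{T01}; see also \cite{LM24}.

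\subsection{Outline}

Section \ref{sec:alg} contains the algorithm. It computes the best bound that the Riesz--Thorin theorem gives between weighted $\ell_2$ and $\ell_\infty$ spaces.

The reduction has two steps. In Section \ref{sec:template} we construct matrices with $L$ terms in each row for which a gap of order $L^{1/2-1/q}$ is NP-hard. Their columns are very long. In Section \ref{sec:sparse} we split the columns at random into columns with $O(L^{q/2})$ entries, and show that this costs only a constant factor. With $\Delta$ of order $L^{q/2}$, the gap is of order $\Delta^{\theta(q)}$. Section \ref{sec:proof} assembles the proofs, and Section \ref{sec:ccl} contains remarks.

\section{Interpolation with optimal weights}\label{sec:alg}

Fix $2<q<\infty$ and $q\le p\le\infty$. Let $A\in\R^{m\times n}$ have no zero rows, and let $|A|$ be the matrix of absolute values of its entries. Write
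\[ K=\|A\|_{p,q},\qquad K_+=\big\|\,|A|\,\big\|_{p,q}. \]
Products and powers of vectors are taken entrywise. For positive vectors $\omega,\alpha\in\R^n$, put $\eta=|A|\omega$ and
\[ U(\omega,\alpha)=\big\|\diag(\eta)^{q/2-1}A\diag(\alpha)^{-1/2}\big\|_2^2\cdot\big\|\alpha\,\omega^{2-q}\big\|_{p/(p-q)} . \]
The exponent $p/(p-q)$ means $\infty$ if $p=q$, and $1$ if $p=\infty$.

\begin{proposition}\label{upper}
$K^q\le U(\omega,\alpha)$ for all positive $\omega,\alpha$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the first factor of $U$, and let $\tilde A=\diag(\eta)^{-1}A\diag(\omega)$. Give column $j$ the mass $\alpha_j\omega_j^2$ and row $i$ the mass $\eta_i^q$. Then $\tilde A$ has norm at most $1$ on $L^\infty$ and at most $\sqrt\lambda$ on $L^2$, over real or complex scalars. By the Riesz--Thorin theorem, its norm on $L^q$ is at most $\lambda^{1/q}$. Applying this to the vector $x/\omega$ gives
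\[ \|Ax\|_q^q\le\lambda\sum_j\alpha_j\omega_j^{2-q}|x_j|^q . \]
H\"older's inequality finishes the proof.
\end{proof}

We next show that good weights exist. Put $r=p/(p-2)$, with $r=1$ if $p=\infty$. We use the dual form of Nesterov's $\pi/2$ theorem \cite{N98}: for every positive semidefinite $Q$ there is a vector $a\ge0$ with
\begin{equation}\label{nesterov}
Q\preceq\diag(a),\qquad \|a\|_r\le\frac\pi2\max_{\|x\|_p\le1}x^TQx .
\end{equation}
Indeed, by duality the least possible $\|a\|_r$ is the maximum of $\operatorname{tr}QX$ over $X\succeq0$ whose diagonal has $\ell_{p/2}$ norm at most $1$. If $g$ is Gaussian with covariance $X$, the vector $x_j=X_{jj}^{1/2}\operatorname{sign}(g_j)$ satisfies $\|x\|_p\le1$ and $\E\,xx^T\succeq\frac2\pi X$.

\begin{proposition}\label{weights}
There are $\omega,\alpha$ with $U(\omega,\alpha)\le2\pi K^2K_+^{q-2}$. Their entries have logarithms of absolute value at most $\ln n+1+1/(p-2)$.
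\end{proposition}

\begin{proof}
Consider the compact convex set
\[ \mathcal V=\{v\in\R^n:\ v_j\ge n^{-1/r}\text{ for all }j,\ \|v\|_r\le2\}. \]
For $v\in\mathcal V$, let $\omega=v^{1/(p-2)}$, which is the all-ones vector if $p=\infty$. Then $\|\omega\|_p\le2^{1/(p-2)}$. Put $\eta=|A|\omega$ and $Q(v)=A^T\diag(\eta^{q-2})A$. For $\|x\|_p\le1$, H\"older's inequality gives
\[ x^TQ(v)x\le\|\eta\|_q^{q-2}\|Ax\|_q^2\le2K_+^{q-2}K^2 . \]
Let $\lambda=\pi K^2K_+^{q-2}$. By (\ref{nesterov}), $Q(v)\preceq\diag(a)$ for some $a\ge0$ with $\|a\|_r\le\lambda$. Adding $n^{-1/r}$ to each entry of $a/\lambda$ shows that the set
\[ \{v'\in\mathcal V:\ Q(v)\preceq\lambda\diag(v')\} \]
is nonempty. This set is convex, and as a function of $v$ it has a closed graph. Kakutani's fixed point theorem therefore gives $v\in\mathcal V$ with $Q(v)\preceq\lambda\diag(v)$.

Take $\alpha=v$. The first factor of $U$ is at most $\lambda$. The second equals $\|\omega\|_p^{p-q}$ if $p<\infty$ and $\|v\|_1$ if $p=\infty$, so it is at most $2$. The bounds on the entries follow from $v\in\mathcal V$.
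\end{proof}

Sparsity enters only through the next lemma.

\begin{lemma}\label{abs}
If each column of $A$ has at most $\Delta$ nonzero entries, then $K_+\le2(2\Delta)^{1/q}K$.
\end{lemma}

\begin{proof}
Fix $\omega\ge0$, and select each row independently with probability $1/(2\Delta)$. Say that column $j$ \emph{belongs} to row $i$ if $i$ is the only selected row with $A_{ij}\ne0$. In that case set $x_j=\omega_j\operatorname{sign}(A_{ij})$. Set $x_j=0$ if $j$ belongs to no row.

For a selected row $i$, the entry $(Ax)_i$ is the sum of $|A_{ij}|\omega_j$ over the columns belonging to $i$. Given that $i$ is selected, each $j$ with $A_{ij}\ne0$ belongs to $i$ with probability at least $1/2$. Jensen's inequality now yields
\[ K^q\|\omega\|_p^q\ \ge\ \E\|Ax\|_q^q\ \ge\ \frac1{2\Delta}\,2^{-q}\,\big\|\,|A|\omega\big\|_q^q.\qedhere \]
\end{proof}

\begin{proposition}\label{algorithm}
There is a polynomial-time algorithm for $\|\cdot\|_{p,q}$ whose ratio is $4\Delta^{\theta(q)}$ on matrices with at most $\Delta$ nonzero entries per column.
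\end{proposition}

\begin{proof}
We claim that $\ln U$ is a convex function of $(\ln\omega,\ln\alpha)$. The function
\[ (a,b)\mapsto\ln\big\|\diag(e^{a})A\diag(e^{-b})\big\|_2 \]
is convex by the three-lines theorem, since imaginary shifts of $a,b$ multiply the matrix by unitary factors. It is also nondecreasing in each $a_i$, and each $\ln\eta_i$ is convex in $\ln\omega$. This handles the first factor of $U$. The logarithm of the second factor is a log-sum-exp function or a maximum of linear functions, so the claim holds.

The function is Lipschitz and can be evaluated to any precision in polynomial time. The ellipsoid method \cite[Section 4.3]{GLS} therefore minimizes it, to additive error $0.1$, over a rational box containing the point of Proposition \ref{weights}. We return the resulting $U^{1/q}$, rounded up slightly. This is at least $K$ by Proposition \ref{upper}. By Proposition \ref{weights} and Lemma \ref{abs}, the minimum of $U$ is at most $\pi2^q\Delta^{1-2/q}K^q$. Since $2\pi^{1/q}<3.55$, the output is at most $4\Delta^{\theta(q)}K$.
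\end{proof}

\section{A hard problem with short rows}\label{sec:template}

A \emph{template} of width $L$ is a matrix $T$, with $R$ rows and with columns indexed by a set $V$ of \emph{nodes}, in which each $(Tx)_i$ is presented as a sum of $L$ terms $\pm x_v$. These terms are the \emph{slots} of row $i$. A node may occur in several slots of the same row. Let $d_v\ge1$ be the total number of slots of node $v$, and put
\[ \|x\|_{L^s}^s=\sum_{v\in V}\frac{d_v}{RL}\,|x_v|^s . \]
A row is \emph{aligned} with $x\in\{-1,1\}^V$ if its $L$ terms are all equal.

\begin{proposition}\label{template}
Let $r\ge4$ be an even integer. There is $C=C(r)$ such that, for every fixed power of two $L\ge2$, it is NP-hard to distinguish the following cases for a template of width $L$.
\begin{enumerate}
\item[(i)] Some $x\in\{-1,1\}^V$ is aligned with at least $R/(2L)$ rows.
\item[(ii)] $\frac1R\|Tx\|_s^s\le CL^{s/2}\|x\|_{L^s}^s$ for all $x\in\R^V$ and all $s\in[2,r]$.
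\end{enumerate}
\end{proposition}

We start from H{\aa}stad's theorem \cite{H01}. Consider a list of equations $\sigma_a\sigma_b\sigma_c=\beta$, where the unknowns and the right-hand sides are $\pm1$. For every fixed $\delta\in(0,1/6]$, it is NP-hard to tell whether a fraction $1-\delta$ of them can be satisfied, or at most a fraction $2/3$. We call these the \emph{good} and \emph{bad} cases.

For a real function $f$ on $\F_2^h$, we write $\|f\|_s^s=\E_u|f(u)|^s$ and $\hat f(\alpha)=\E_u f(u)(-1)^{\alpha\cdot u}$. Let $V_0$ consist of the unknowns and one more symbol $0$. For $x\in\R^{V_0}$ and an equation $e=(a,b,c,\beta)$, define $x_e:\F_2^2\to\R$ by
\[ x_e(00)=x_0,\quad x_e(10)=x_a,\quad x_e(01)=x_b,\quad x_e(11)=\beta x_c . \]
If $x_0=1$ and the other coordinates of $x$ form an assignment satisfying $e$, then $x_e$ is a character.

\begin{lemma}\label{base}
There is $\xi=\xi(r)>0$ such that, in the bad case, every $x\in\R^{V_0}$ satisfies
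\[ \E_e\sum_\alpha|\hat x_e(\alpha)|^r\le(1-\xi)\,\E_e\|x_e\|_r^r , \]
where $e$ is a uniformly random equation.
\end{lemma}

\begin{proof}
For $f:\F_2^2\to\R$ we have $\sum_\alpha|\hat f(\alpha)|^r\le\|f\|_2^r\le\|f\|_r^r$, with equality throughout only for multiples of characters. Let $G$ be the set of $f$ whose four values have a positive product and are all smaller than $2|f(00)|$ in absolute value. This is an open cone containing every nonzero multiple of a character. By compactness, there is $\xi'>0$ such that $\sum_\alpha|\hat f(\alpha)|^r\le(1-\xi')\|f\|_r^r$ for all $f\notin G$.

If $x_e\in G$, then the assignment $\sigma_a=\operatorname{sign}(x_0x_a)$ satisfies $e$. Hence at least a third of the equations have $x_e\notin G$, and they contribute at least $|x_0|^r/12$ to $\E_e\|x_e\|_r^r$. The other equations contribute at most $2^r|x_0|^r$. So we may take $\xi=\xi'/(1+12\cdot2^r)$.
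\end{proof}

We now pass to the $k$-th tensor power. Let $V=V_0^k$, and let $e=(e_1,\dots,e_k)$ be a tuple of independent random equations. Each pair $(e_l,u_l)$ with $u_l\in\F_2^2$ determines an element of $V_0$ and a sign, as above. For $x\in\R^V$ and $u\in\F_2^{2k}$, let $x_e(u)$ be the value of $x$ at the resulting tuple, multiplied by the $k$ signs. Applying Lemma \ref{base} to one coordinate at a time gives, in the bad case,
\begin{equation}\label{tensor}
\E_e\|\hat x_e\|_\infty^r\le\E_e\sum_\alpha|\hat x_e(\alpha)|^r\le(1-\xi)^k\,\E_e\|x_e\|_r^r .
\end{equation}

Write $L=2^\kappa$. The template has one row for each tuple $e$, each affine map $\phi:\F_2^\kappa\to\F_2^{2k}$ and each $\alpha\in\F_2^\kappa$:
\[ (Tx)_{e,\phi,\alpha}=\sum_{c\in\F_2^\kappa}(-1)^{\alpha\cdot c}\,x_e(\phi(c)). \]
Unused nodes are discarded. For random $\phi$, each $\phi(c)$ is uniform, so $\|x\|_{L^s}^s=\E_e\|x_e\|_s^s$. Moreover, $\phi(c)$ and $\phi(c')$ are independent when $c\ne c'$.

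The \emph{rank} of a tuple $c_1,\dots,c_r\in\F_2^\kappa$ is the rank of the vectors $\tilde c_i=(1,c_i)$. The next lemma controls the tuples of high rank.

\begin{lemma}\label{neumann}
If $c_1,\dots,c_r$ has rank greater than $r/2$, then for all $f:\F_2^{2k}\to\R$ and $\tau>0$,
\[ \Big|\E_\phi\prod_{i=1}^rf(\phi(c_i))\Big|\le\frac r\tau\|f\|_r^r+\tau^{r-1}\|\hat f\|_\infty\|f\|_r^{r-1}. \]
\end{lemma}

\begin{proof}
The vectors $(w\cdot\tilde c_1,\dots,w\cdot\tilde c_r)$, for $w\in\F_2^{\kappa+1}$, form a subspace $W\subseteq\F_2^r$ of dimension greater than $r/2$. Choose a set $I$ of $\dim W$ coordinates onto which $W$ projects bijectively. Fewer than $\dim W$ coordinates lie outside $I$, so some nonzero $u\in W$ vanishes on all of them. Pick $j$ with $u_j=1$, and let $u'\in W$ agree on $I$ with the indicator of $j$. The supports of $u$ and $u'$ meet exactly in $j$.

Assume $\|f\|_r=1$. Let $Y=\{|f|>\tau\}$, which has density at most $\tau^{-r}$, and let $f_0$ be $f$ set to zero on $Y$. Replace $f$ by $f_0$ in the factors $i\neq j$, one at a time. To bound the change at step $i$, choose $i'$ with $c_{i'}\ne c_i$. By independence, the random variable $f(\phi(c_{i'}))\mathbf 1_Y(\phi(c_i))$ has $L^r$ norm at most $1/\tau$. H\"older's inequality then bounds the change by $1/\tau$.

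Let $g,g'\in\F_2^{2k}$ be independent and uniform. Since $u,u'\in W$, adding $u_ig+u'_ig'$ to each $\phi(c_i)$ does not change their joint distribution. For fixed $\phi$, the truncated product becomes
\[ f(\phi(c_j)+g+g')\,F(g)\,F'(g'),\qquad\text{where }\|F\|_\infty\|F'\|_\infty\le\tau^{r-1}. \]
By Fourier expansion, its mean over $g,g'$ has absolute value at most $\|\hat f\|_\infty\|F\|_2\|F'\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{template}]
Put $\tau=rL^r$, choose $k$ with $\tau^{r-1}(1-\xi)^{k/r}\le L^{-r}$, and take $\delta=\min(1/6,1/(2k))$. These are constants, so $T$ can be built in polynomial time.

In the good case, let $x$ be the $k$-th tensor power of the best assignment, extended by $x_0=1$. For at least half of the tuples $e$, the function $x_e$ is a character. For such $e$ and every $\phi$, one of the $L$ values of $\alpha$ gives an aligned row. This proves (i).

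Now consider the bad case. Averaging over $\alpha$ gives $\frac1R\|Tx\|_2^2=L\|x\|_{L^2}^2$ and
\[ \frac1R\|Tx\|_r^r=\sum_{c_1+\dots+c_r=0}\E_e\E_\phi\prod_{i=1}^rx_e(\phi(c_i)). \]
A tuple of rank at most $r/2$ is spanned by $r/2$ of its members, so there are at most $\binom r{r/2}2^{r^2/4}L^{r/2}$ such tuples. Each contributes at most $\|x\|_{L^r}^r$ by H\"older's inequality. There are at most $L^r$ other tuples. By Lemma \ref{neumann}, H\"older's inequality and (\ref{tensor}), each of them contributes at most
\[ \Big(\frac r\tau+\tau^{r-1}(1-\xi)^{k/r}\Big)\|x\|_{L^r}^r\le2L^{-r}\|x\|_{L^r}^r . \]
Thus (ii) holds for $s=2$ and $s=r$. The Riesz--Thorin theorem gives it for all $s$ in between, with $C$ depending only on $r$.
\end{proof}

\section{Splitting the columns}\label{sec:sparse}

Fix $2<q<\infty$. Put $q_-=1+q/2$ and $q_+=q+1$, so that $2<q_-<q<q_+$. Take a template from Proposition \ref{template}, with $r$ the least even integer that is at least $q_+$. In this section, the constants in $\lesssim$ and $O(\cdot)$ depend only on $q$, and $L$ is large in terms of $q$. Let $\mu_0$ be the largest power of two not exceeding $(4DL)^{-2}$, where
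\[ D=\lfloor L^{q/2}\rfloor,\qquad\text{and put}\qquad M=1000\,|V|/\mu_0^2 . \]

Replace each node $v$ by a \emph{cloud} of $M_v=Md_v$ columns, and take $DM$ copies of each row. Every slot keeps its sign and chooses, independently, a uniformly random column in the cloud of its node. Call the resulting matrix $B$. It has $N=MRL$ columns and $m=DN/L$ rows. The cloud of $v$ receives $DM_v$ slots, so each column is chosen $D$ times on average.

A column is \emph{discarded} if it is chosen by more than $40D$ slots, or by two slots of the same row. Let $A$ be $B$ with the discarded columns set to zero. Then $A$ has entries in $\{-1,0,1\}$, at most $L$ nonzero entries per row, and at most $40D$ per column.

\begin{proposition}\label{sparse}
With probability at least $0.9$, the following holds. In case (i) of Proposition \ref{template}, some $x\in\{-1,1\}^N$ has $\|Ax\|_q^q\ge2^{-q-1}DL^{q-2}N$. In case (ii), $\|A\|_q^q\lesssim L^{q-1}$.
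\end{proposition}

We first study vectors $x\in\{-1,0,1\}^N$. Let $Z$ be the support of $x$, let $z_v$ be the size of its intersection with the cloud of $v$, and let $\mu_v=z_v/M_v$. Call $x$, or $Z$, \emph{thin} if all $\mu_v\le\mu_0$. Call it \emph{thick} if every nonzero $\mu_v$ exceeds $\mu_0$. Let $\pi_i$ be the expected number of slots of row $i$ that land in $Z$. Then
\begin{equation}\label{pisum}
\sum_i\pi_i=D|Z| .
\end{equation}

We will split $Ax$ into a part spread over many rows and a part concentrated on few. Say that $y\in\R^m$ is \emph{$a$-tame} if $y=u+w$, where
\[ \|u\|_s^s\le aDL^{s/2-1}\quad\text{and}\quad\|w\|_s^s\le aL^{s-1}\qquad\text{for both }s\in\{q_-,q_+\}. \]
The $a$-tame vectors form a convex set, and a sum of three of them is $O(a)$-tame.

\begin{lemma}\label{thin}
With probability at least $0.95$, the vector $Ax$ is $O(|Z|)$-tame for every thin $x$.
\end{lemma}

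\begin{proof}
Call a slot \emph{shared} for $Z$ if it lands in $Z$ and so does another slot of its row. We first show that, with probability at least $0.95$, every nonempty thin $Z$ contains a column with at most $7$ shared slots.

Fix $Z$. For a slot $j$, let $\mu_j$ be the value of $\mu_v$ at its node. Let $W_i$ be the product of $\mu_j^{-1/4}$ over the shared slots $j$ of row $i$. If $J$ is a set of at least two slots and $j_0\in J$ maximizes $\mu_j$, then
\[ \prod_{j\in J}\mu_j^{3/4}\le\mu_{j_0}\prod_{j\in J\setminus\{j_0\}}\mu_j^{1/2}. \]
Summing over subsets $J$ of the slots of row $i$, we obtain
\[ \E W_i\le1+\sum_{|J|\ge2}\prod_{j\in J}\mu_j^{3/4}\le1+\pi_i\big((1+\sqrt{\mu_0})^L-1\big)\le1+\frac{\pi_i}{D}. \]
The rows are independent, so $\E\prod_iW_i\le e^{|Z|}$ by (\ref{pisum}).

If every column of $Z$ has at least $8$ shared slots, then $\prod_iW_i\ge\prod_v\mu_v^{-2z_v}$. By Markov's inequality, this has probability at most $\prod_v(e\mu_v^2)^{z_v}$. Since $\binom{M_v}{z_v}\le(e/\mu_v)^{z_v}$, the sum of these probabilities over nonempty thin $Z$ is at most
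\[ \prod_v\Big(1+\sum_{1\le z\le\mu_0M_v}\Big(\frac{e^2z}{M_v}\Big)^z\Big)-1\le e^{30|V|/M}-1<0.05 . \]
Here we bounded the $z$-th term by $(e^2z/M)2^{1-z}$.

Now let $x$ be thin. We may assume that $Z$ contains no discarded column. Order $Z$ by repeatedly removing a column with at most $7$ slots that are shared for the set still remaining. In each row, mark the nonzero entry whose column is removed last. Each column of $Z$ then has at most $7$ unmarked nonzero entries.

Write $Ax=u+w$, where $u$ comes from the marked entries. We have $\|u\|_\infty\le1$ and $\|u\|_1\le40D|Z|$. We also have $\|w\|_\infty\le L$ and $\|w\|_1\le7|Z|$. These bounds imply the claim.
\end{proof}

\begin{lemma}\label{thick}
With probability at least $0.95$, the vector $(B-\E B)x$ is $O(|Z|)$-tame for every thick $x$.
\end{lemma}

\begin{proof}
For an integer $\ell\ge0$ with $2^{-\ell}>\mu_0$, say that $x$ has \emph{class} $\ell$ if every nonzero $\mu_v$ lies in $(2^{-\ell-1},2^{-\ell}]$. Put $H_\ell=8\cdot2^{-\ell/2}L+\sqrt L$. Since $2^\ell\lesssim L^{q+2}$, we have
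\begin{equation}\label{decay}
H_\ell/L\lesssim2^{-\ell/(2q+4)} .
\end{equation}
Fix $\ell$, write $H=H_\ell$, and define
\[ g(t)=\min\Big\{\max_{s\in\{q_-,q_+\}}\frac{t^{s-1}}{DH^{s/2-1}},\ \frac tH,\ \ell+1\Big\},\qquad\psi(y)=\int_0^{|y|}g(t)\,dt . \]
The function $\psi$ is convex, and $2^{-q_+}|y|g(|y|)\le\psi(y)\le|y|g(|y|)$.

\emph{An exponential moment.} Fix $x$ of class $\ell$, and let $y=(B-\E B)x$. Each $y_i$ is a centered sum of $L$ independent variables with values in $\{-1,0,1\}$. Let $\nu$ be the number of them that are nonzero, so $\E\nu=\pi_i\le2^{-\ell}L$. If $\pi_i=0$, then $y_i=0$. Otherwise $\pi_i\ge\mu_0$. The function $\Phi=e^{\psi/32}-1$ is convex, so symmetrization gives $\E\Phi(y_i)\le\E\Phi(2S)$. Here $S$ is, conditionally on $\nu$, a sum of $\nu$ independent random signs.

If $1\le\nu\le H$, then $\psi(2S)/32\le S^2/(8\nu)$. We use $e^a-1\le ae^a$, the Cauchy--Schwarz inequality, and the standard bounds $\E|S|^{2s}\lesssim\nu^s$ and $\E e^{S^2/(4\nu)}\le\sqrt2$. They give
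\[ \E[\Phi(2S)\mid\nu]\lesssim\sum_{s\in\{q_-,q_+\}}\frac{\nu^{s/2}}{DH^{s/2-1}}\lesssim\frac\nu D . \]
If $\nu>H$, we use $\Phi(2S)\le e^{\lambda\nu}$ with $\lambda=(\ell+1)/16$. As $e^{\lambda+1}\le3\cdot2^{\ell/2}$,
\[ \E\big[e^{\lambda\nu}\mathbf 1_{\nu>H}\big]\le e^{-H}\exp(\pi_ie^{\lambda+1})\le e^{-H/2}\le e^{-\sqrt L/2}\le\frac{\mu_0}D\le\frac{\pi_i}D . \]
Hence $\E\Phi(y_i)\lesssim\pi_i/D$. By independence and (\ref{pisum}),
\[ \E\exp\Big(\frac1{32}\sum_i\psi(y_i)\Big)\le e^{O(|Z|)} . \]

\emph{A union bound.} By Markov's inequality, the estimate
\begin{equation}\label{psisum}
\sum_i|y_i|\,g(|y_i|)\lesssim(\ell+1)|Z|
\end{equation}
holds, with a suitable constant, except with probability $(2^{\ell+3}e)^{-|Z|}$. A vector of class $\ell$ with $z$ nonzero entries in a given cloud has at most $(2^{\ell+2}e)^z$ possible restrictions to that cloud, and $z$ is zero or exceeds $\mu_0M$. The probability that (\ref{psisum}) fails for some $x$ of class $\ell$ is therefore at most $(1+2^{1-\mu_0M})^{|V|}-1$. By the choice of $M$, the sum of these probabilities over the $\log_2(1/\mu_0)$ classes is below $0.05$.

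\emph{Summing the classes.} Write a thick $x$ as $\sum_\ell x^\ell$ by grouping its clouds by class. Let $Z_\ell$ be the support of $x^\ell$, and let $y^\ell=(B-\E B)x^\ell$. Split the coordinates of $y^\ell$ according to which of the three terms attains the minimum in $g(|y_i^\ell|)$. This gives $y^\ell=u^\ell+v^\ell+w^\ell$, and (\ref{psisum}) yields
\[ \|u^\ell\|_s^s\lesssim(\ell+1)DH_\ell^{s/2-1}|Z|,\qquad\|v^\ell\|_2^2\lesssim(\ell+1)H_\ell|Z|,\qquad\|w^\ell\|_1\lesssim|Z_\ell| . \]
Let $u,v,w$ be the sums over $\ell$. By the triangle inequality, (\ref{decay}) and $s>2$,
\[ \|u\|_s^s\lesssim DL^{s/2-1}|Z|,\qquad\|v\|_2^2\lesssim L|Z|,\qquad\|w\|_1\lesssim|Z| . \]
Each slot contributes to at most one class, so $\sum_\ell|y_i^\ell|\le2L$. Thus $\|v\|_\infty,\|w\|_\infty\le2L$, and $\|v+w\|_s^s\lesssim L^{s-1}|Z|$.
\end{proof}

To pass to arbitrary real vectors, we use the summation step from the proof of the Marcinkiewicz interpolation theorem.

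\begin{lemma}\label{summation}
Let $f_j$ be finitely many vectors, indexed by integers, with $\|f_j\|_s^s\le a_j$ for $s\in\{q_-,q_+\}$. Then $\|\sum_j2^jf_j\|_q^q\lesssim\sum_j2^{jq}a_j$.
\end{lemma}

\begin{proof}
Let $\gamma=\min(q-q_-,q_+-q)/2$. For an integer $h$, let $n_h$ count the entries of $\sum_j2^jf_j$ that exceed $2^{h+1}$ in absolute value. Then
\[ n_h\le2^{-hq_-}\Big\|\sum_{j>h}2^jf_j\Big\|_{q_-}^{q_-}+2^{-hq_+}\Big\|\sum_{j\le h}2^jf_j\Big\|_{q_+}^{q_+}. \]
Apply the triangle inequality, followed by H\"older's inequality in the form $(\sum_jb_j)^s\lesssim\sum_j2^{\gamma|j-h|}b_j^s$. This gives $2^{hq}n_h\lesssim\sum_j2^{-\gamma|j-h|}2^{jq}a_j$. Summing over $h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
In case (i), extend the given sign vector to a vector $x$ that is constant on each cloud. At least $m/(2L)$ rows of $B$ are aligned with $x$. Condition on the column chosen by one slot. By Markov's inequality, at least $40D$ other slots choose that column with probability at most $1/40$. Two slots of one row both choose it with probability at most $(L+DL)/M$. So the column is discarded with probability at most $1/30$.

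It follows that, with probability at least $14/15$, at most half of the slots in aligned rows choose discarded columns. The average of $|(Ax)_i|$ over these rows is then at least $L/2$. Therefore
\[ \|Ax\|_q^q\ge\frac m{2L}\Big(\frac L2\Big)^q=2^{-q-1}DL^{q-2}N . \]

In case (ii), assume that the conclusions of Lemmas \ref{thin} and \ref{thick} hold. For $x\in\R^N$, let $\bar x\in\R^V$ be the vector of its cloud averages. The vector $(\E B)x$ consists of $DM$ copies of $T\bar x$. For $s\in\{q_-,q_+\}$, property (ii) and Jensen's inequality give
\begin{equation}\label{mean}
\|(\E B)x\|_s^s\lesssim DL^{s/2-1}\sum_vM_v|\bar x_v|^s\le DL^{s/2-1}\|x\|_s^s .
\end{equation}

Let $x\in\{-1,0,1\}^N$. Setting its discarded coordinates to zero does not change $Ax$. Do so, and split the result by clouds into a thin part $x'$ and a thick part $x''$. Then
\[ Ax=Ax'+(B-\E B)x''+(\E B)x'' , \]
which is $O(|Z|)$-tame by the two lemmas and (\ref{mean}). By convexity, the same holds for every $x\in[-1,1]^N$ supported on $Z$.

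Finally, let $x\in\R^N$ be arbitrary. Let $Z_j=\{i:2^{j-1}<|x_i|\le2^j\}$, and write $x=\sum_j2^jx^j$ with $x^j\in[-1,1]^N$ supported on $Z_j$. Let $Ax^j=u_j+w_j$ be a tame decomposition. Apply Lemma \ref{summation} to the vectors $u_j/\sqrt L$ with $a_j=O(D|Z_j|/L)$, and to the vectors $w_j/L$ with $a_j=O(|Z_j|/L)$. We obtain
\[ \|Ax\|_q^q\lesssim\big(DL^{q/2-1}+L^{q-1}\big)\sum_j2^{jq}|Z_j|\lesssim L^{q-1}\|x\|_q^q.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mixed}}\label{sec:proof}

Theorem \ref{main} is the case $p=q$ of Theorem \ref{mixed}. The second range in Theorem \ref{mixed} reduces to the first, because $\|A\|_{p,q}=\|A^T\|_{q',p'}$ and transposition preserves $\Delta$-sparsity.

\begin{proof}[The range $2<q<\infty$, $q\le p$]
Statement (a) is Proposition \ref{algorithm}. For (b), let $L$ be the largest power of two with $40L^{q/2}\le\Delta$. The matrix $A$ of Section \ref{sec:sparse} is $\Delta$-sparse and can be sampled in polynomial time. Padding it with zeros makes it square without changing its norms. By Proposition \ref{sparse}, with probability at least $0.9$,
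\begin{align*}
\|A\|_{p,q}&\gtrsim(DL^{q-2})^{1/q}N^{1/q-1/p}&&\text{in case (i)},\\
\|A\|_{p,q}\le\|A\|_qN^{1/q-1/p}&\lesssim L^{1-1/q}N^{1/q-1/p}&&\text{in case (ii)}.
\end{align*}
The quotient of these two bounds is of order $(D/L)^{1/q}$. This is of order $L^{1/2-1/q}$, and hence of order $\Delta^{\theta(q)}$. For small enough $c$, an algorithm with ratio $c\Delta^{\theta(q)}$ would distinguish the two cases. That would give $NP\subseteq BPP$, which implies $NP=RP$.
\end{proof}

\begin{proof}[The range $p<q$]
If $q=\infty$, the norm is the largest $p'$-norm of a row, so assume $q<\infty$. Let $K=\|A\|_{p,q}$. Every entry of $A$ has absolute value at most $K$, so $\|A\|_q\le\Delta K$. Given $\epsilon'>0$, choose $\tau>0$ with $\Delta\tau^{1-p/q}\le\epsilon'$.

Let $x$ be an optimal vector with $\|x\|_p=1$. Its entries of absolute value at most $\tau$ form a vector of $q$-norm at most $\tau^{1-p/q}$. Deleting them leaves a vector $x'$ with at most $\tau^{-p}$ nonzero entries and $\|Ax'\|_q\ge(1-\epsilon')K$.

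Join two columns when they have nonzero entries in a common row. This graph has degree at most $\Delta^2$. Split $x'$ into vectors $x^l$ along the connected components of its support, and let $\rho=\max_l\|Ax^l\|_q/\|x^l\|_p$. The vectors $Ax^l$ have disjoint supports, so
\[ \|Ax'\|_q^q\le\rho^q\sum_l\|x^l\|_p^q\le\rho^q . \]
Thus some connected set of at most $\tau^{-p}$ columns supports a vector of quotient at least $(1-\epsilon')K$. For fixed $\Delta$ and $\epsilon'$, the number of such sets is linear in the number of columns. Searching a constant-size net of the unit sphere on each of them gives the ratio $1+\epsilon$ when $\epsilon'$ is small enough.
\end{proof}

\section{Concluding remarks}\label{sec:ccl}

In the two ranges of Theorem \ref{mixed}, interpolation with optimized diagonal weights is within a constant factor of the best polynomial-time algorithm for $\Delta$-sparse matrices, unless $NP=RP$. We close with two extensions and with what remains open.

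\begin{itemize}
\item The exponent stays optimal when $\Delta$ grows. Fix $\epsilon>0$ and $0<\gamma<1$, and let $\Delta=\lfloor2^{(\log_2 n)^{1-\gamma}}\rfloor$ for $n\times n$ matrices. No polynomial-time algorithm has ratio $\Delta^{\theta-\epsilon}$, unless $NP$ has randomized quasi-polynomial algorithms. To see this, take our instance of dimension $n_0$ and of constant sparsity $\Delta_0$, where $c\Delta_0^\theta\ge\Delta_0^{\theta-\epsilon/2}$. As in \cite{BV11}, form its $j$-th Kronecker power, with $j=\lceil(\log_2 n_0)^{1/\gamma}\rceil$. The sparsity and both bounds of Proposition \ref{sparse} are raised to the power $j$. Then pad with zeros until $\Delta$ reaches $\Delta_0^j$.

\item The algorithm is informative without any sparsity assumption. For $p\ge q>2$, Propositions \ref{upper} and \ref{weights} show that its ratio is $O\big((K_+/K)^{1-2/q}\big)$ on every matrix. The loss therefore depends only on how much the signs of the entries reduce the norm.

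\item We do not determine the best ratio as a function of the dimension alone. In particular, we do not prove hardness within a factor $n^c$. Our reduction is randomized, and it would be interesting to obtain Theorem \ref{main}(b) from $P\ne NP$. Finally, the last part of Theorem \ref{mixed} shows that any proof of constant-factor hardness for the $2,4$ norm must use matrices with unboundedly many nonzero entries in some row or column.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BBH12} B. Barak, F. Brand\~ao, A. Harrow, J. Kelner, D. Steurer, and Y. Zhou, \emph{Hypercontractivity, sum-of-squares proofs, and their applications}, STOC 2012.
\bibitem{BV11} A. Bhaskara and A. Vijayaraghavan, \emph{Approximating matrix $p$-norms}, SODA 2011.
\bibitem{BGG23} V. Bhattiprolu, M. Ghosh, V. Guruswami, E. Lee, and M. Tulsiani, \emph{Inapproximability of matrix $p\to q$ norms}, SIAM J. Comput. 52 (2023), 132--155.
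\bibitem{B74} D. W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear Algebra Appl. 9 (1974).
\bibitem{C16} S. O. Chan, \emph{Approximation resistance from pairwise-independent subgroups}, J. ACM 63 (2016).
\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.
\bibitem{GMU25} L. Guth, D. Maldague, and J. Urschel, \emph{Estimating the matrix $p\to q$ norm}, SIAM J. Matrix Anal. Appl. 46 (2025), 2080--2092.
\bibitem{H01} J. H{\aa}stad, \emph{Some optimal inapproximability results}, J. ACM 48 (2001).
\bibitem{HO10} J. M. Hendrickx and A. Olshevsky, \emph{Matrix $p$-norms are NP-hard to approximate if $p\ne1,2,\infty$}, SIAM J. Matrix Anal. Appl. 31 (2010).
\bibitem{HT26} S. B. Hopkins and S. Tiegel, \emph{Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications}, arXiv:2605.25303, 2026.
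\bibitem{LM24} E. Lee and P. Manurangsi, \emph{Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs}, ITCS 2024.
\bibitem{N98} Yu. Nesterov, \emph{Semidefinite relaxation and nonconvex quadratic optimization}, Optim. Methods Softw. 9 (1998).
\bibitem{PS26} M. Pirazzini and D. A. Spielman, \emph{A fast and accurate algorithm for the $p\to q$ norm of sparse non-negative matrices}, arXiv:2611.09601, 2026.
\bibitem{R00} J. Rohn, \emph{Computing the norm $\|A\|_{\infty,1}$ is NP-hard}, Linear Multilinear Algebra 47 (2000).
\bibitem{ST09} A. Samorodnitsky and L. Trevisan, \emph{Gowers uniformity, influence of variables, and PCPs}, SIAM J. Comput. 39 (2009).
\bibitem{S05} D. Steinberg, \emph{Computation of matrix norms with applications to robust optimization}, thesis, Technion, 2005.
\bibitem{T01} L. Trevisan, \emph{Non-approximability results for optimization problems on bounded degree instances}, STOC 2001.
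\end{thebibliography}

\end{document}
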